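# Requirement Cut with Few Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the requirement cut problem we are given an edge-weighted graph and $g$ groups of terminals. We must delete a cheapest set of edges so that each group falls into a prescribed number of components. The best known approximation ratio is $O(\log k\log g)$, due to Gupta, Nagarajan and Ravi (2010), where $k$ is the total number of terminals. On trees the ratio is $\Theta(\log g)$. We give a randomized $O(\log^2 g)$-approximation for all graphs, with no dependence on the number of terminals or on the requirements. We also show that the ratio $O(\log g)$ is unattainable in general graphs under the Unique Games Conjecture, even for Steiner multicut, where every requirement is two. Finally, the standard linear program has integrality gap $\Theta(\log^2 g)$ for Steiner multicut and $\Omega(g)$ for general requirements.

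The algorithm rests on a new packing of cuts in a metric space. It loads every pair of points by $O(\log g)$ times their distance, and it separates the groups, in aggregate, to the full extent of their minimum spanning trees. This gives an $O(\log g)$-approximation for sparsest Steiner cut, regardless of the sizes of the groups.

## 1 Introduction

Many partitioning problems ask for the cheapest way to disconnect specified vertices of a network. For the best understood of them, the approximation ratio is governed by the number of demands and not by the size of the network. With $g$ terminal pairs, linear programming approximates both multicut [GVY96] and sparsest cut [LLR95, AR98] within $O(\log g)$. These results use the fact that $g$ pairs contain only $2g$ terminals. Once pairs are replaced by groups, such as the participants of a multicast session, a handful of demands may cover the whole graph.

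Requirement cut is the standard model for such demands. Each of $g$ groups comes with a number of pieces into which it must be broken. The problem contains multicut, multiway cut, $k$-cut and set cover. The case in which every group needs two pieces is called Steiner multicut. Klein, Plotkin, Rao and Tardos [KPRT97] approximated it within $O(\log^3(gt))$ for groups of size at most $t$. Nagarajan and Ravi [NR10] introduced the general problem. They obtained the ratio $O(\log n\log(gR))$ for $n$ vertices and maximum requirement $R$, and showed $\Omega(\log g)$ hardness on trees. Gupta, Nagarajan and Ravi [GNR10] achieved $O(\log g)$ on trees and $O(\log k\log g)$ in general, where $k$ counts the terminals. This has remained the best bound. Recently Mallek and Simonov [MS25] obtained a single logarithm for some restricted classes of instances.

This work leaves two questions. Is there a polylogarithmic ratio in $g$ alone? To our knowledge, the best bound of that form is $O(g)$, obtained by treating each group separately with the algorithm of [CGN06]. And can general graphs be handled with a single logarithm, as trees can?

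We answer the first question positively with an $O(\log^2 g)$-approximation. This improves on [GNR10] whenever $g=k^{o(1)}$. For instance, with polylogarithmically many groups the ratio becomes $O((\log\log n)^2)$. We answer the second question negatively, assuming the Unique Games Conjecture. We also show that $\Theta(\log^2 g)$ is the integrality gap of the standard relaxation of Steiner multicut. We do not determine the exact threshold for polynomial-time algorithms, which under the conjecture lies between $\omega(\log g)$ and $O(\log^2 g)$.

Our starting point is the counting argument behind the group spanners of Barman, Chawla and Umboh [BCU13]. Far-apart terminals of one group have disjoint neighborhoods, so a vertex is claimed at most once by each group. The growth of a neighborhood therefore needs to be followed only until it reaches size $g$. This is how they replace a stretch of $O(\log n)$ by $O(\log g)$. Their graphs are unweighted, and the argument is used at a single distance scale.

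We apply the same count to the metric produced by a linear program for cuts. At a single scale it yields a random partition that loses $O(\log g)$. The difficulty is that the number of scales is not bounded by any function of $g$. To handle all scales together, we measure a ball by the number of groups that it meets. Around a fixed point this number can double only $O(\log g)$ times. Where it does not double, we cut along moats around each group and divide their weight among the nearby groups. Where it doubles, we use balls and random clusters and charge them to the doubling. The outcome is an $O(\log g)$-approximation for sparsest Steiner cut.

A second step is needed for general requirements, because the standard relaxation then has gap $\Omega(g)$. We repeatedly remove a sparse Steiner cut, giving every unfinished group the same weight however many pieces it still needs. Comparing this process with the components of an optimal solution loses only one more factor of $O(\log g)$.

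### 1.1 Connections to other cut problems

Sparsest Steiner cut was studied in [KPRT97], and tree embeddings give an $O(\log k)$-approximation for it [NR10, GNR10]. Our bound extends the $O(\log g)$ guarantee of [LLR95, AR98] from pairs to groups. At the opposite extreme from Steiner multicut, every group must be broken into single terminals. That problem has an $O(\log g)$-approximation [AL07].

Several of our tools are standard. Moats come from primal-dual algorithms for Steiner forest [AKR95, GW95]. The random clustering and its analysis are from [CKR04, FRT04]. A greedy algorithm for requirement cut appears in [NR10], with a guarantee that depends on $n$ and $R$. Our analysis instead adapts the harmonic bound for set multicover [RV98].

Our gap examples use expanders, as in [LR99], and diamond graphs, as in [IW91, GNRS04]. Multicut is hard to approximate within any constant under the Unique Games Conjecture [CKKRS06]. Our reduction makes such a constant multiply the logarithmic hardness of set cover, and it decodes labels by correlated sampling in the style of [KT02].

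## 2 Problem Definition

The input is an undirected graph $G=(V,E)$ on $n$ vertices with costs $c_e\ge0$, groups $X_1,\dots,X_g\subseteq V$ with $g\ge2$, and integers $1\le q_i\le|X_i|$. A set $F\subseteq E$ is feasible if each $X_i$ meets at least $q_i$ components of $G-F$. The goal is to minimize $c(F)$. In Steiner multicut, $q_i=2$ for all $i$.

For $S\subseteq V$, let $\partial S$ be the set of edges leaving $S$. The set $S$ *hits* $X_i$ if $S\cap X_i\neq\emptyset$. It *separates* $X_i$ if, in addition, $X_i\not\subseteq S$. We write $\mathrm{hit}(S)$ and $\mathrm{sep}(S)$ for the numbers of groups hit and separated, and $H_j$ for the $j$th harmonic number.

**The standard relaxation.** For a pseudometric $d$ on $V$, let $c(d)=\sum_{uv\in E}c_{uv}d(u,v)$. Let $\mathrm{mst}_d(X)$ be the length of a minimum spanning tree on $X$. The relaxation of [NR10] ranges over pseudometrics with values in $[0,1]$:

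$$\text{minimize } c(d)\quad\text{subject to}\quad \mathrm{mst}_d(X_i)\ge q_i-1\ \text{ for all } i. \tag{LP1}$$

**Sparsest Steiner cut.** Here the goal is to minimize $c(\partial S)/\mathrm{sep}(S)$ over sets with $\mathrm{sep}(S)>0$. In the version with demands $D_i>0$, the denominator is the total demand of the separated groups. For unit demands we use the following relaxation over pseudometrics:

$$\text{minimize } c(d)\quad\text{subject to}\quad \sum_i\mathrm{mst}_d(X_i)\ge1. \tag{LP2}$$

The cut metric of $S$, divided by $\mathrm{sep}(S)$, is feasible and has value $c(\partial S)/\mathrm{sep}(S)$. Both programs can be solved in polynomial time, with minimum spanning trees as the separation oracle.

**Group packings.** Let $y$ assign nonnegative weights to subsets of $V$. Write $y(u,v)$ for the total weight of the sets that contain $u$ but not $v$. A random $y$ is a *$\beta$-group packing* for $d$ if

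- (P1) $\sum_S y_S\,\mathrm{sep}(S)\ge\sum_i\mathrm{mst}_d(X_i)$ always holds, and
- (P2) $\mathbb E[y(u,v)]\le\beta\,d(u,v)$ for all $u,v\in V$.

Such a packing is enough to round (LP2).

**Lemma 1.** *Let $y$ be a $\beta$-group packing for $d$, and let $m=\sum_i\mathrm{mst}_d(X_i)>0$. With probability at least $1/2$, some $S$ in the support of $y$ has $\mathrm{sep}(S)>0$ and $c(\partial S)/\mathrm{sep}(S)\le4\beta c(d)/m$.*

*Proof.* We have $\sum_Sy_Sc(\partial S)=\sum_{uv\in E}c_{uv}(y(u,v)+y(v,u))$. By (P2) and Markov's inequality, this is at most $4\beta c(d)$ with probability at least $1/2$. Dividing by (P1) and averaging gives the claim. ∎

## 3 A logarithmic approximation for sparsest Steiner cut

This section is devoted to the following lemma.

**Lemma 2.** *For every pseudometric and every collection of $g$ groups, an $O(\log g)$-group packing can be sampled in polynomial time.*

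We first record its consequence.

**Theorem 3.** *Sparsest Steiner cut with arbitrary demands has a randomized polynomial-time $O(\log g)$-approximation.*

*Proof.* For unit demands, solve (LP2) and apply Lemmas 1 and 2. Independent repetitions make the failure probability exponentially small.

For general demands, try each index $j$. Discard the groups with $D_i>D_j$, and replace every other group by $\lfloor2gD_i/D_j\rfloor$ copies of unit demand. This creates at most $2g^2$ groups. A set that separates demand $D$ separates at most $2gD/D_j$ copies. Suppose that an optimal set separates demand $D^*$ and that $X_j$ is the heaviest group it separates. Then it separates at least $2gD^*/D_j-g\ge gD^*/D_j$ copies. So the reduction loses a factor of at most two. ∎

We now prepare for the proof of Lemma 2. If all the spanning trees have length zero, take $y=0$. Otherwise scale $d$ so that $\sum_i\mathrm{mst}_d(X_i)=1$. Let $B(u,\rho)$ be the closed ball of radius $\rho$ about $u$, and define
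$$\nu(u,\rho)=\mathrm{hit}(B(u,\rho))\le g .$$

Let $r_0$ be the largest power of two that is at most $1/(2gn)$. A *scale* is a power of two in $[r_0,1]$. An *$r$-block* of $X_i$ is a component of the graph on $X_i$ that joins terminals at distance at most $r$. Let $k_i(r)$ be the number of these blocks.

A *request* is a triple $(i,C,r)$, where $r$ is a scale, $k_i(r)\ge2$, and $C$ is an $r$-block of $X_i$. Let $Q_r$ be the set of requests at scale $r$. The *representative* of $(i,C,r)$ is a point $x\in C$ that maximizes $\nu(x,r)$.

**Fact 1.** *We have $\sum_r r|Q_r|\ge1/2$, and $|Q_r|\le2/r$ for every scale $r$.*

*Proof.* Kruskal's algorithm gives $\mathrm{mst}_d(X_i)=\int_0^1(k_i(t)-1)\,\mathrm dt$, and $k_i$ is nonincreasing. Summed over the groups, the range $t<r_0$ contributes at most $gnr_0\le1/2$, and the range $[r,2r)$ contributes at most $r|Q_r|$. This proves the first claim. For the second, $r(k_i(r)-1)\le\mathrm{mst}_d(X_i)$, and $k_i(r)\le2(k_i(r)-1)$ when $k_i(r)\ge2$. ∎

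The next fact is the analogue of the count in [BCU13]. It holds because distinct $r$-blocks of a group are more than $r$ apart.

**Fact 2.** *A set $S$ of diameter at most $r$ contains the representative of at most one request in $Q_r$ from each group. Hence at most $\mathrm{hit}(S)$ requests in $Q_r$ have their representative in $S$.*

### 3.1 Algorithm

We use the following procedure from [CKR04, FRT04]. Let $Z$ be a multiset of points, and let $Z(u,\rho)$ count its elements in $B(u,\rho)$. The procedure $\mathrm{Cluster}(Z,\Delta)$ picks $\rho$ uniformly from $[\Delta,2\Delta]$ and orders $Z$ uniformly at random. Each vertex is assigned to the first element within distance $\rho$ of it, if there is one. The vertices assigned to the same element form a cluster. Clusters are disjoint, have diameter at most $4\Delta$, and cover all vertices within distance $\Delta$ of $Z$. We include the usual analysis in the form that we need.

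**Lemma 4.** *The probability that $u$ lies in a cluster that does not contain $v$ is at most*
$$\frac{d(u,v)}{\Delta}\left(2+\ln\frac{1+Z(u,3\Delta)}{1+Z(u,\Delta/2)}\right).$$

*Proof.* We may assume $d(u,v)<\Delta/2$, since otherwise the bound is at least one. Number the elements $z_1,z_2,\dots$ so that $a_j=\min\{d(z_j,u),d(z_j,v)\}$ is nondecreasing.

Suppose the event occurs, and let $z_j$ be the first element in the random order that is within $\rho$ of $u$ or $v$. It is within $\rho$ of exactly one of them. So $a_j\le\rho<a_j+d(u,v)$, and $z_j$ precedes $z_1,\dots,z_{j-1}$. For a fixed $j$ this has probability at most $d(u,v)/(j\Delta)$.

It also requires $\Delta/2<a_j\le2\Delta$, and hence $Z(u,\Delta/2)<j\le Z(u,3\Delta)$. Sum over these $j$ and use $\ln(1+a)\le H_a\le1+\ln(1+a)$. ∎

Set $\tau=2^{-11}/g^2$. Scales $r\ge\tau$ and their requests are *coarse*, and the others are *fine*. A fine request at scale $r$ with representative $x$ is *steady* if $\nu(x,r)\le2\nu(x,r/4)$. Otherwise it is *growing*.

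Some steps of the algorithm add a family of sets indexed by a radius $\rho$, with a given density. This means that each set receives the integral of the density over the radii that produce it. Such a family has at most $n$ distinct members.

**Algorithm 1 (group packing).** Start with $y=0$.

1. Let $Z^*$ be the multiset of representatives of all coarse requests. For each coarse scale $r$, run $\mathrm{Cluster}(Z^*,r/4)$ and add weight $r$ to every cluster.
2. For each steady request $(i,C,r)$ with representative $x$, add the *moats* $C^\rho=\{u:d(u,C)\le\rho\}$ for $\rho\in[r/4,r/2)$, with density $1/\nu(x,r)$.
3. For each fine scale $r$, put $\sigma=r/512$ and do the following.
   - (a) Scan the vertices in nonincreasing order of $\nu(\cdot,\sigma)$. Make a vertex a *center* if it is more than $4\sigma$ from all earlier centers. Let $Z_r$ contain $\nu(z,\sigma)$ copies of each center $z$. Call a growing request in $Q_r$ with representative $x$ *crowded* if $Z_r(x,r/8)\ge\nu(x,r/4)$, and *uncrowded* otherwise.
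   - (b) For each center $z$ within $r/8$ of the representative of a crowded request, add the balls $B(z,\rho)$ for $\rho\in[\sigma,2\sigma]$, with density $1$.
   - (c) Run $\mathrm{Cluster}(Z_r,8\sigma)$. Add weight $\sigma$ to each cluster that contains the representative of an uncrowded request.
4. Return $2^{11}y$.

There are $O(\log(gn))$ scales, so the algorithm runs in polynomial time. By the choice of centers, the balls $B(z,2\sigma)$ at one scale are disjoint, and
$$Z_r(u,4\sigma)\ge\nu(u,\sigma)\qquad\text{for every }u\in V. \tag{1}$$

### 3.2 Analysis

In this subsection $y$ denotes the weights before the final multiplication. For each step we bound the value that it collects and the load that it puts on a fixed pair $u,v$. At fine scales we first count groups that are hit, and we pass to separated groups at the end.

**Lemma 5.** *Step 1 adds at least $\sum_{r\ge\tau}r|Q_r|$ to $\sum_Sy_S\,\mathrm{sep}(S)$. It adds $O(\log g)\,d(u,v)$ to $\mathbb E[y(u,v)]$.*

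*Proof.* At scale $r$, the clusters cover all representatives of $Q_r$ and have diameter at most $r$. A group with a request in $Q_r$ has at least two such requests. By Fact 2 their representatives lie in distinct clusters, each of which therefore separates the group. This gives the first claim.

By Lemma 4, the expected load is at most
$$4d(u,v)\sum_{r\text{ coarse}}\left(2+\ln\frac{1+Z^*(u,r)}{1+Z^*(u,r/8)}\right).$$
There are $O(\log g)$ coarse scales, and the logarithms telescope to at most $3\ln(1+|Z^*|)$. Fact 1 gives $|Z^*|\le4/\tau=O(g^2)$. ∎

**Lemma 6.** *Step 2 adds at least $r/8$ to $\sum_Sy_S\,\mathrm{hit}(S)$ for each steady request at scale $r$. In total it adds at most $H_g\,d(u,v)$ to $y(u,v)$.*

*Proof.* Each moat of a request with representative $x$ contains $B(x,r/4)$, so it hits at least $\nu(x,r)/2$ groups. The radii form an interval of length $r/4$, which proves the first claim.

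Fix a group $X_i$, and suppose that one of its moats $C^\rho$ contains $u$ but not $v$. The radius $\rho$ determines the scale $r$. Since $\rho<r/2$, the block $C$ is the unique $r$-block of $X_i$ nearest to $u$. Consequently
$$d(u,X_i)\le\rho<d(v,C)\le d(u,X_i)+d(u,v).$$
Thus, over all scales together, the relevant radii have measure at most $d(u,v)$, and each of them gives one moat.

Choose $x'\in C$ with $d(u,x')\le\rho$. Then $B(u,\rho)\subseteq B(x',r)$. By the choice of the representative $x$,
$$\nu(x,r)\ge\nu(x',r)\ge\nu(u,\rho)\ge\nu(u,d(u,X_i)).$$
If $X_i$ is the $j$th nearest group to $u$, the last quantity is at least $j$. So this group contributes at most $d(u,v)/j$. Summing over $j$ completes the proof. ∎

**Lemma 7.** *At scale $r$, Step 3 adds to $\sum_Sy_S\,\mathrm{hit}(S)$ at least $\sigma$ times the number of growing requests in $Q_r$.*

*Proof.* Let $Z'$ be the set of centers used in Step 3(b). That step adds at least $\sigma\sum_{z\in Z'}\nu(z,\sigma)$. For a crowded request with representative $x$,
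$$1\le\sum_{z\in Z'\cap B(x,r/8)}\frac{\nu(z,\sigma)}{\nu(x,r/4)}\le\sum_{z\in Z'\cap B(x,r/8)}\frac{\nu(z,\sigma)}{\nu(z,r/8)}.$$
The second inequality uses $x\in B(z,r/8)\subseteq B(x,r/4)$. Sum this over all crowded requests. By Fact 2, a center $z$ occurs for at most $\nu(z,r/8)$ of them. Hence their number is at most $\sum_{z\in Z'}\nu(z,\sigma)$.

In Step 3(c), every representative lies in a cluster by (1), and clusters have diameter at most $r/16$. By Fact 2, this step adds at least $\sigma$ for each uncrowded request. ∎

**Lemma 8.** *Over all scales, Step 3 adds at most $30\ln(1+g)\,d(u,v)$ to $\mathbb E[y(u,v)]$.*

*Proof.* For a fine scale $r$, define
$$L_r=\ln\frac{1+\nu(u,2r)}{1+\nu(u,r/512)}\ge0 .$$
These terms telescope to give $\sum_rL_r\le10\ln(1+g)$. So it suffices to show that scale $r$ contributes at most $3L_r\,d(u,v)$.

The contribution is zero unless $u$ is within $r/8+2\sigma$ of the representative $x$ of a growing request in $Q_r$. In that case $B(u,\sigma)\subseteq B(x,r/4)$ and $B(x,r)\subseteq B(u,2r)$. Therefore
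$$1+\nu(u,2r)\ge1+\nu(x,r)\ge2+2\nu(x,r/4)\ge2(1+\nu(u,\sigma)),$$
and $L_r\ge\ln2>1/2$.

In Step 3(b), the vertex $u$ lies in the balls of at most one center. This step therefore contributes at most $d(u,v)\le2L_r\,d(u,v)$.

Step 3(c) contributes only if $u$ is within $r/16$ of the representative $x'$ of an uncrowded request. With $\Delta=8\sigma=r/64$, we then have
$$Z_r(u,3\Delta)\le Z_r(x',r/8)<\nu(x',r/4)\le\nu(u,2r).$$
Also $Z_r(u,\Delta/2)\ge\nu(u,\sigma)$ by (1). Lemma 4 bounds the contribution by $(\sigma/\Delta)(2+L_r)\,d(u,v)\le L_r\,d(u,v)$. ∎

*Proof of Lemma 2.* Property (P2) follows from Lemmas 5, 6 and 8.

For (P1), consider the weight that Steps 2 and 3 put on sets containing a fixed vertex. In Step 2, each group contributes at most one such moat for each radius $\rho<\tau/2$, with density at most one. Step 3 contributes at most $r/256$ at each fine scale $r$. The total is at most $g\tau$.

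A set that hits a group without separating it contains the whole group. Fixing one terminal in each group, we see that replacing $\mathrm{hit}$ by $\mathrm{sep}$ in Steps 2 and 3 loses at most $g^2\tau=2^{-11}$. Lemmas 5–7 and Fact 1 now give
$$\sum_Sy_S\,\mathrm{sep}(S)\ge\frac1{512}\sum_rr|Q_r|-2^{-11}\ge2^{-11}.$$
So $2^{11}y$ satisfies (P1). ∎

## 4 An $O(\log^2 g)$-approximation for requirement cut

### 4.1 Algorithm

Given a partial solution $F$, the *deficit* of $X_i$ is $q_i$ minus the number of components of $G-F$ that it meets, or zero if this is negative. A group with positive deficit is *unfinished*. Let $\alpha=O(\log g)$ be the ratio in Theorem 3.

**Algorithm 2 (requirement cut).** Start with $F=\emptyset$. While some group is unfinished, do the following.

1. For each component $K$ of $G-F$, form a unit-demand instance of sparsest Steiner cut on $K$. Its groups are the sets $X_i\cap K$ for which $X_i$ is unfinished and $|X_i\cap K|\ge2$. If there is such a group, compute an $\alpha$-approximate solution.
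2. Among the cuts found, take one with the smallest ratio and add its edges to $F$.

Since $q_i\le|X_i|$, an unfinished group has two terminals in some component, so a cut is always found. Every iteration increases the number of components, so there are fewer than $n$ iterations. With high probability all calls in Step 1 succeed, and we assume that they do.

### 4.2 Analysis

Let $\mathcal P$ be the set of components left by an optimal solution, so that $\sum_{P\in\mathcal P}c(\partial P)\le2\,\mathrm{OPT}$. Suppose that the cut chosen in iteration $t$ has ratio $\lambda_t$ and separates $s_t$ groups of its instance. It costs $\lambda_ts_t$, and it lowers the total deficit by at least $s_t$. The next lemma shows that a large ratio occurs only when little remains to be done.

**Lemma 9.** *If $\lambda_t>0$, then the total deficit at the start of iteration $t$ is at most*
$$\sum_{P\in\mathcal P}\min\{g,\lfloor\alpha\,c(\partial P)/\lambda_t\rfloor\}.$$

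*Proof.* Call $P$ *useful* for an unfinished group $X_i$ if $P$ separates $X_i\cap K$ for some current component $K$.

At least $q_i$ members of $\mathcal P$ meet $X_i$. If such a member $P$ is not useful for $X_i$, then some current component $K$ has $\emptyset\ne X_i\cap K\subseteq P$. Different members give different components. So the deficit of $X_i$ is at most the number of members that are useful for it.

Now fix $P$. In the instance on a component $K$, every cut has ratio at least $\lambda_t/\alpha$. Apply this to the sets $P\cap K$ and sum over $K$. The resulting cuts are disjoint subsets of $\partial P$. Hence $P$ is useful for at most $\alpha\,c(\partial P)/\lambda_t$ groups. This number of groups is also an integer that is at most $g$. ∎

**Lemma 10.** *Algorithm 2 has cost at most $2\alpha H_g\,\mathrm{OPT}$.*

*Proof.* Fix $\lambda>0$. If some iteration has $\lambda_t\ge\lambda$, then $\sum_{t:\lambda_t\ge\lambda}s_t$ is at most the total deficit at the start of the first such iteration. By Lemma 9,
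$$\sum_t\lambda_ts_t=\int_0^\infty\sum_{t:\lambda_t\ge\lambda}s_t\,\mathrm d\lambda\le\sum_{P\in\mathcal P}\int_0^\infty\min\{g,\lfloor\alpha\,c(\partial P)/\lambda\rfloor\}\,\mathrm d\lambda .$$
The integral for $P$ equals $\sum_{j=1}^g\alpha\,c(\partial P)/j=\alpha H_g\,c(\partial P)$. ∎

Combining Theorem 3 with Lemma 10 gives our main result.

**Theorem 11.** *Requirement cut has a randomized polynomial-time $O(\log^2g)$-approximation.*

## 5 Two integrality gaps for the standard relaxation

We first show that the second logarithm is necessary for (LP1), even when all requirements are two.

**Theorem 12.** *The worst-case integrality gap of (LP1) for Steiner multicut with $g$ groups is $\Theta(\log^2g)$.*

*Proof.* For the upper bound, let $d$ be feasible for (LP1). While $a>0$ groups remain unseparated, apply Lemmas 1 and 2 to those groups, whose spanning trees have total length at least $a$. We obtain a cut that separates some number $s\ge1$ of them at cost $O(\log g)\,c(d)\,s/a$. The fractions $s/a$ sum to at most $H_g$ over the whole process.

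For the lower bound, let $n$ be large and even. Take a cubic expander on $n$ vertices with unit costs, so that $|\partial S|\ge h|S|$ whenever $|S|\le n/2$, for a constant $h>0$. Put
$$t=\lceil n^{1/4}\rceil,\qquad \ell=\tfrac14\log_2n,\qquad b=\frac{\ln n}{16t}.$$
Call a $t$-tuple of vertices *spread* if its entries are pairwise at distance at least $\ell$. A ball of radius $\ell$ has at most $3n^{1/4}$ vertices. So a uniformly random tuple fails to be spread with probability $O(n^{-1/4})$.

Fix a set $A$ of at most $bn$ vertices. A random tuple avoids $A$ with probability at least $(1-b)^t\ge n^{-1/8}$. It is therefore spread and avoids $A$ with probability at least $n^{-1/4}$. Draw $n^2$ independent tuples and keep the spread ones as groups. Since $2^n\exp(-n^{7/4})<1$, there is an outcome in which every such set $A$ is avoided by some group. By repeating groups we may take $g$ to be any number between $n^2$ and $(n+2)^2$.

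The metric $d=\min\{1,\mathrm{dist}/((t-1)\ell)\}$ is feasible and has cost $O(n/(t\log n))$. Now let $F$ be a feasible edge set. If every component of $G-F$ has at most $n/2$ vertices, then $|F|\ge hn/2\ge hbn$. Otherwise, the complement of the largest component meets every group and so has more than $bn$ vertices. Again $|F|\ge hbn=\Omega(n\log n/t)$. The gap is $\Omega(\log^2n)=\Omega(\log^2g)$. ∎

For general requirements the gap is much larger. In particular, no analysis against (LP1) could prove Theorem 11.

**Theorem 13.** *For every $g$ there is an instance of requirement cut with $g$ groups on which (LP1) has integrality gap at least $g/8$.*

*Proof.* Let $G_0$ be a single edge. Obtain $G_{i+1}$ from $G_i$ by replacing each edge with two parallel paths of length two. The instance is $G=G_g$, which has $4^g$ edges of unit cost. For $1\le i\le g$, set $X_i=V(G_i)$ and $q_i=2^{i-1}+1$. Then $|X_i|=2+\frac23(4^i-1)\ge4^i/2+1$.

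Let $d=\min\{1,2^{-g}\,\mathrm{dist}_G\}$. Distinct points of $X_i$ have $d$-distance at least $2^{-i}$, so $\mathrm{mst}_d(X_i)\ge2^{i-1}$. Thus $d$ is feasible, and its cost is $2^g$.

The ends of each edge of $G_i$ are joined by $2^{g-i}$ edge-disjoint paths in $G$. Since $G_i$ is connected, any set that separates $X_i$ has at least $2^{g-i}$ boundary edges. Let $F$ be feasible. A component $P$ of $G-F$ separates every group that it meets, so
$$|\partial P|\ge\max_{i:P\cap X_i\ne\emptyset}2^{g-i}\ge\frac12\sum_{i:P\cap X_i\ne\emptyset}2^{g-i}.$$
Summing over $P$ gives $2|F|\ge\frac12\sum_iq_i2^{g-i}\ge g2^g/4$. ∎

## 6 A superlogarithmic hardness bound for Steiner multicut

A unique game consists of a graph on a vertex set $W$ with no isolated vertices, a probability distribution $p$ on its edges, and a bijection $\pi_{uv}$ of $[L]$ for each edge $uv$. A labeling $f:W\to[L]$ satisfies $uv$ if $\pi_{uv}(f(u))=f(v)$. The value of the game is the largest probability mass of edges satisfied by one labeling. The Unique Games Conjecture [Kho02] states that for all $\eta,\gamma>0$ there is an $L$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\gamma$.

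We also use the hardness of set cover [Mos15, DS14]. There is a polynomial-time reduction from a SAT formula of length $N$ to a family $\mathcal S$ of sets covering a universe $U$, with $|U|\ge N$, and an integer $t\ge1$. If the formula is satisfiable, then $t$ sets cover $U$. Otherwise, every cover has at least $M=\frac t2\ln|U|$ sets.

**Theorem 14.** *Assume the Unique Games Conjecture. For every constant $a$, it is NP-hard to approximate Steiner multicut within $a\ln g$, and likewise within $a\ln n$.*

*Proof.* Fix $C\ge1$, and put $\eta=1/(16C)$ and $\gamma=1/(2048C^2)$. Given a formula, construct the corresponding unique game. Then pad the formula to length at least $|W|L$ and construct its set cover instance. Let $p(v)$ be half the probability mass of the edges at $v$, so that $\sum_vp(v)=1$.

The graph has a root $o$ and a vertex $(s,v,j)$ for each $s\in\mathcal S$, $v\in W$ and $j\in[L]$. Join $o$ to $(s,v,j)$ at cost $\eta p(v)$. For each edge $uv$ of the game, join $(s,u,j)$ to $(s,v,\pi_{uv}(j))$ at cost $p(uv)$. For every $e\in U$ and $v\in W$, create the group
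$$X_{e,v}=\{o\}\cup\{(s,v,j):e\in s,\ j\in[L]\}.$$
Then $g\le|U|^2$ and $n\le|U|^{O(1)}$, with an exponent that does not depend on $C$.

Suppose the formula is satisfiable. Take a cover by $t$ sets and a labeling $f$ of value at least $1-\eta$. The vertices $(s,v,f(v))$, for $s$ in the cover and $v\in W$, form a set that separates every group. Its boundary costs at most $\eta t$ on edges to the root and $2\eta t$ on the other edges. So $\mathrm{OPT}\le3\eta t$.

Now suppose the formula is unsatisfiable and that some feasible solution costs at most $C\eta M$. Let $S$ be the set of vertices that it disconnects from $o$. Define
$$\Lambda_{s,v}=\{j:(s,v,j)\in S\},\qquad A_v=\{s:\Lambda_{s,v}\ne\emptyset\},\qquad m_v=\sum_s|\Lambda_{s,v}|.$$
Each $A_v$ covers $U$, so $|A_v|\ge M$. For an edge $uv$, let $D_{uv}=\sum_s|\pi_{uv}(\Lambda_{s,u})\,\triangle\,\Lambda_{s,v}|$. Taking expectations over an edge drawn from $p$, we have
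$$\mathbb E[D_{uv}]+\frac\eta2\,\mathbb E[m_u+m_v]=c(\partial S)\le C\eta M.$$
By Markov's inequality, edges of total mass at least $1/2$ satisfy both $D_{uv}\le M/4$ and $m_u+m_v\le8CM$.

Fix such an edge. At most $M/4$ sets $s\in A_u$ have $\pi_{uv}(\Lambda_{s,u})\ne\Lambda_{s,v}$, and at most $M/4$ have $|\Lambda_{s,u}|>32C$. Call the remaining sets of $A_u$ *clean*. There are at least $M/2$ of them, and they all belong to $A_v$.

Order $\mathcal S$ uniformly at random. Each vertex $w\in W$ takes the first set $s$ in $A_w$ and independently picks a uniform label from $\Lambda_{s,w}$. Since $|A_u\cup A_v|\le8CM$, the first set in $A_u\cup A_v$ is clean with probability at least $1/(16C)$. Given this, the edge is satisfied with probability at least $1/(32C)$. The game therefore has value at least $1/(1024C^2)>\gamma$, a contradiction.

So in the unsatisfiable case $\mathrm{OPT}>C\eta M$. The gap between the two cases is at least $(C/6)\ln|U|$. Since $C$ is arbitrary, the bounds on $g$ and $n$ prove the theorem. ∎

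## References

- [AKR95] A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.*, 1995.
- [AL07] A. Avidor, M. Langberg. The multi-multiway cut problem. *Theoret. Comput. Sci.*, 2007.
- [AR98] Y. Aumann, Y. Rabani. An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm. *SIAM J. Comput.*, 1998.
- [BCU13] S. Barman, S. Chawla, S. Umboh. Network design with coverage costs. arXiv, 2013; *APPROX*, 2014.
- [CGN06] C. Chekuri, S. Guha, J. Naor. The Steiner $k$-cut problem. *SIAM J. Discrete Math.*, 2006.
- [CKKRS06] S. Chawla, R. Krauthgamer, R. Kumar, Y. Rabani, D. Sivakumar. On the hardness of approximating multicut and sparsest-cut. *Comput. Complexity*, 2006.
- [CKR04] G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.*, 2004.
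- [DS14] I. Dinur, D. Steurer. Analytical approach to parallel repetition. *STOC*, 2014.
- [FRT04] J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.*, 2004.
- [GNR10] A. Gupta, V. Nagarajan, R. Ravi. An improved approximation algorithm for requirement cut. *Oper. Res. Lett.*, 2010.
- [GNRS04] A. Gupta, I. Newman, Y. Rabinovich, A. Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. *Combinatorica*, 2004.
- [GVY96] N. Garg, V. Vazirani, M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.*, 1996.
- [GW95] M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
- [IW91] M. Imase, B. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.*, 1991.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.
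- [KPRT97] P. Klein, S. Plotkin, S. Rao, É. Tardos. Approximation algorithms for Steiner and directed multicuts. *J. Algorithms*, 1997.
- [KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. *J. ACM*, 2002.
- [LLR95] N. Linial, E. London, Y. Rabinovich. The geometry of graphs and some of its algorithmic applications. *Combinatorica*, 1995.
- [LR99] T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM*, 1999.
- [Mos15] D. Moshkovitz. The projection games conjecture and the NP-hardness of $\ln n$-approximating set-cover. *Theory Comput.*, 2015.
- [MS25] N. Mallek, K. Simonov. Optimal approximations for the requirement cut problem on sparse graph classes. arXiv:2505.21433, 2025.
- [NR10] V. Nagarajan, R. Ravi. Approximation algorithms for requirement cut on graphs. *Algorithmica*, 2010.
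- [RV98] S. Rajagopalan, V. Vazirani. Primal-dual RNC approximation algorithms for set cover and covering integer programs. *SIAM J. Comput.*, 1998.
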